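\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.05in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bphi}{\boldsymbol{\varphi}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{\bf Weierstrass functions drive\\ spacefilling Loewner curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that for every integer $b\ge2$, every $r\in(0,1/2)$ and every $k\neq0$, the Loewner hulls driven by the Weierstrass function $k\sum b^{-rn}\cos(b^nt)$ are traced out by a spacefilling curve. This answers a question of Lind. The curve has H\"older exponent $r$, and at every time the complement of the hull is bounded by an asymptotically conformal quasiline. The same holds with arbitrary phases, and after adding any H\"older function of order greater than $r$. The proof rests on a rigidity theorem for invariant Radon measures on the space of magnifications of the driving function.
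\end{abstract}

\tableofcontents

\section{Introduction and results}

Every continuous real function $\lambda$ drives, by way of the Loewner equation, a growing family of hulls $K_t$ in the closed upper halfplane. These hulls need not be generated by a curve \cite{MR}, and a basic problem of the theory is to decide from $\lambda$ when they are.

In \cite[Section 4]{L19}, Lind raised this problem for the Weierstrass functions $k\sum b^{-rn}\cos(b^nt)$ with $r<1/2$. Her simulation for $b=3$, $r=1/3$, $k=4$ suggested a spacefilling curve, but the existence of a trace was left open. We confirm this picture for all integers $b\geq2$, all $r\in(0,1/2)$ and all $k\neq0$. Write $f_t$ for the normalized conformal map of $\HH$ onto $\HH\setminus K_t$.

\begin{thm}\label{main}
Let $b\ge2$ be an integer, let $r\in(0,1/2)$, and let
\[
W(t)=\sum_{n=0}^\infty k_n\,b^{-rn}\cos(b^nt+\theta_n),
\]
where $k_n,\theta_n\in\R$ and $0<\inf|k_n|\le\sup|k_n|<\infty$. Let $\lambda=W+\sigma$ on $[0,T]$, where $\sigma$ is any real H\"older function of order greater than $r$, for instance $\sigma=0$. Then the hulls driven by $\lambda$ have the following properties.
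\begin{enumerate}
\item[(i)] They have a trace $\gamma$, and it is spacefilling: $K_t=\gamma[0,t]$ for all $t$, and $\gamma[s,t]$ has nonempty interior whenever $s<t$.
\item[(ii)] For every $\eps>0$ there is $C$ such that, for all $s<t$,
\[
C^{-1}(t-s)^{r+\eps}\le\operatorname{diam}\gamma[s,t]\le C(t-s)^{r-\eps}.
\]
\item[(iii)] Each $f_t$ extends to a quasiconformal homeomorphism of $\mathbb C$, and
\[
y\,|f_t''(x+iy)/f_t'(x+iy)|\to0\quad\text{as }y\to0,\text{ uniformly in $x$ and $t$.}
\]
\item[(iv)] Each $K_t$, $t>0$, is tangent to $\R$ at both ends: if $z_0$ is the smallest or the largest point of $K_t\cap\R$, then $\im z=o(|z-z_0|)$ as $z\to z_0$ in $K_t$.
\end{enumerate}
\end{thm}

Earlier deterministic criteria for a trace rely on regularity of the driving function, such as H\"older-$1/2$ norm less than 4 \cite{MR,L05}, finite energy \cite{FS}, or finite variation together with a local condition \cite{STW}. The criteria of \cite{ZZ} and \cite{L19} extend a given trace to one final time. None applies to a function that is rougher than H\"older-$1/2$ on every interval. Spacefilling traces were known for SLE$_\kappa$ with $\kappa\ge8$ \cite{RS,LSW}, and in examples such as the Hilbert curve, where one starts from the curve and then studies its driving function \cite{LRoh}. For Weierstrass functions, \cite{LRob} and \cite{ZZ} treat $r=1/2$ and obtain simple curves for small $k$. For $r<1/2$, tangency was obtained in \cite{KLS,L19}, with a rate, from one-sided power bounds on $\lambda$ at the initial or the final time. Part (iv) gives no rate but holds at all times.

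For other analytic waveforms there is a dichotomy.

\begin{thm}\label{dichotomy}
Let $\varphi$ be a real analytic periodic function, let $b\ge2$ be an integer, let $r\in(0,1/2)$, and set $W(t)=\sum_{n\ge0}b^{-rn}\varphi(b^nt)$. Either $W$ is Lipschitz, or all conclusions of Theorem \ref{main} hold for $W+\sigma$, with $\sigma$ as in that theorem.
\end{thm}

Shekhar \cite{Sh} suggested that irregularity of a driving function should help a trace to exist, in analogy with regularization by noise \cite{CG}. To use this idea without randomness, we must understand how $W$ distributes its time near \emph{every} level, and indeed near every slowly moving level. The theorems on the Hausdorff dimension of Weierstrass graphs \cite{Shen,RenShen,Liu} concern typical points and do not give this information.

We obtain it from ergodic theory. In Section \ref{sec:rigid} we define a space $X$ of magnifications of $W$, under a nondegeneracy condition (H). It carries a time shift $S$ and a height coordinate $v\in\R$. We call a measure on $X$ \emph{flat} if it is invariant under all translations of $v$.

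\begin{thm}\label{rigid}
Let $r\in(0,1)$ and assume {\rm(H)}. Let $m$ be an $S$-invariant Radon measure on $X$ such that $m\{|v|\le h\}=O(h^p)$ as $h\to\infty$, for some $p<1/r$. Then $m$ is flat.
\end{thm}

Magnifying the Loewner flow produces such measures with $p=2$, and $2<1/r$ is our hypothesis on $r$.

The proof of Theorem \ref{rigid} adapts ideas from homogeneous dynamics. The shearing of nearby orbits is due to Ratner \cite{Ra}, and our use of entropy to supply suitable pairs of orbits is modelled on Lindenstrauss's low entropy method \cite{Lin}. Studying the translations that rescale an ergodic Radon measure follows \cite{ANSS,Sa,LL}, and forming measures from magnifications goes back to Furstenberg \cite{Fu}. Condition (H) comes from Ren and Shen \cite{RenShen}. As in \cite{RS}, the trace is finally obtained from a derivative estimate.

Section \ref{sec:back} collects background. We prove Theorem \ref{rigid} in Section \ref{sec:rigid}, and Theorems \ref{main} and \ref{dichotomy} in Section \ref{sec:trace}. Section \ref{sec:disc} gives examples and lists the cases that remain open.

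\section{Loewner equation background}\label{sec:back}

A reference for the basic facts below is \cite{La}. For continuous $\lambda:[0,T]\to\R$ and $z\in\overline\HH$, the Loewner equation is
\[
\partial_tg_t(z)=\frac{2}{g_t(z)-\lambda(t)},\qquad g_0(z)=z.
\]
The solution exists until the time $T_z$, if any, at which it meets $\lambda$, and then $g_s(z)\to\lambda(T_z)$ as $s\uparrow T_z$. We set $T_{\lambda(0)}=0$. The hull $K_t=\{z:T_z\le t\}$ is compact. The map $g_t$ is continuous on $\overline\HH\setminus K_t$ and takes $\HH\setminus K_t$ conformally onto $\HH$, with inverse $f_t$. A \emph{trace} is a continuous curve $\gamma$ such that $\HH\setminus K_t$ is the unbounded component of $\HH\setminus\gamma[0,t]$ for all $t$. The function $c^{-1}\lambda(c^2t)$ drives the hulls $c^{-1}K_{c^2t}$, so we may normalize the period of $W$ to be 1.

For $s\le t$ put $f_{s,t}=g_s\circ f_t$. Then $f_t=f_s\circ f_{s,t}$, and $f_{s,t}=h_{t-s}$, where $h_\tau$ is the upward flow
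\[
\partial_\tau h_\tau(z)=\frac{-2}{h_\tau(z)-\lambda(t-\tau)},\qquad h_0(z)=z.
\]
Fix $z\in\HH$ and write
\[
h_\tau(z)=x_\tau+iy_\tau,\quad \zeta_\tau=h_\tau(z)-\lambda(t-\tau),\quad
\Theta(\tau)=\log\frac{y_\tau}{y_0},\quad w_\tau=\frac{y_0\,h_\tau'(z)}{y_\tau}.
\]
Differentiation gives
\begin{equation}\label{flow}
\Theta'=\frac2{|\zeta|^2},\qquad \partial_\tau\log h_\tau'=\frac2{\zeta^2},\qquad
\partial_\tau\log|w_\tau|=-\frac{4y_\tau^2}{|\zeta|^4},
\end{equation}
and
\begin{equation}\label{second}
y_0\,\frac{f_{s,t}''(z)}{f_{s,t}'(z)}=-4\int_0^{t-s}\frac{w_\tau\,y_\tau}{\zeta_\tau^3}\,d\tau .
\end{equation}
In particular $|w_\tau|\le1$, $|\partial_\tau\log w_\tau|\le2\Theta'$ and $4y_\tau|\zeta|^{-3}\le2\Theta'$. Since $|\partial_\tau x_\tau|^2\le2\Theta'$, the Cauchy--Schwarz inequality shows that
\begin{equation}\label{slow}
|x_\tau-x_{\tau'}|\le2|\tau-\tau'|^{1/2}\qquad\text{whenever }|\Theta(\tau)-\Theta(\tau')|\le1.
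\end{equation}

We will quote three results. Let $\Z_b$ denote the $b$-adic integers. For $q\in\Z_b$ and $n\in\Z$, the number $b^nq$ is well defined modulo 1, and it is $0$ when $n\ge0$.

\begin{thm}[Becker and Pommerenke \cite{BP}]\label{BPthm}
Let $f$ be conformal on $\HH$, with $f(z)\to\infty$ as $z\to\infty$. If $\sup_{\HH}2\im z\,|f''(z)/f'(z)|<1$, then $f$ extends to a quasiconformal homeomorphism of $\mathbb C$.
\end{thm}

\begin{thm}[Theorem A in \cite{RenShen}]\label{RSthm}
Let $\varphi$ be $1$-periodic and $C^5$, let $b\ge2$ be an integer, and let $1/b<a<1$. If $\sum_{n\ge0}a^n\varphi(b^nt)$ is not Lipschitz, then the functions $s\mapsto\sum_{n\ge1}(ab)^{-n}\varphi'(b^{-n}(q+s))$, $q\in\Z_b$, are pairwise distinct.
\end{thm}

\begin{thm}[Hopf's ratio theorem, see \cite{Aa}]\label{Hopf}
Let $S$ be a homeomorphism of a locally compact separable metric space, and let $m\ne0$ be an ergodic invariant Radon measure. Then $m$-almost every $\omega$ is \emph{generic}: there are $c_N>0$ such that $c_N\sum_{|j|\le N}\delta_{S^j\omega}\to m$ vaguely.
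\end{thm}

Hopf's theorem is usually stated for conservative measures. An ergodic measure that is not conservative is carried by one orbit, and then the statement is immediate.

\section{Proof of the rigidity result}\label{sec:rigid}

We first set up the space $X$ and describe how nearby orbits separate. We then prove Theorem \ref{rigid} for measures of nearly extremal growth (Proposition \ref{core}), and finally reduce the general case to that one. In this section $b\ge2$ is an integer, $r\in(0,1)$ and $a=b^{-r}$, so that $a<1<ab$. Logarithms in this section are to base $b$.

\subsection{The space of magnifications}

Let $\Phi$ be a set of $1$-periodic functions that are real on $\R$, and bounded and holomorphic in a fixed strip around $\R$. We assume that $\Phi$ is compact in the supremum norm on that strip. Let $\Sigma$ be a narrower open strip around $\R$. Put
\[
X=\Phi^{\Z}\times\Z_b\times\R .
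\]
To $\omega=(\bphi,q,v)\in X$, where $\bphi=(\varphi_n)_{n\in\Z}$, we attach the function
\[
u_\omega(s)=v+\sum_{n\in\Z}a^n\big[\varphi_n(b^n(q+s))-\varphi_n(b^nq)\big],\qquad s\in\R .
\]
The terms are $O(a^n)$ for $n\ge0$ and $O((ab)^n|s|)$ for $n<0$, so $u_\omega(s)$ is jointly continuous. The sum over $n\ge0$ is $1$-periodic and does not depend on $q$. The sum over $n<0$ is holomorphic in $\Sigma$, and we denote it by $\psi_{\bphi,q}(s)$. Our standing assumption is
\begin{equation}\tag{H}
\psi_{\bphi,q}\not\equiv\psi_{\bphi,q'}\qquad\text{whenever }\bphi\in\Phi^\Z\text{ and }q\not\equiv q'\bmod b .
\end{equation}

Define the time shift, the magnification and the vertical translations by
\[
S\omega=(\bphi,\,q+1,\,u_\omega(1)),\quad
R\omega=((\varphi_{n+1})_n,\,bq,\,v/a),\quad
U_y\omega=(\bphi,\,q,\,v+y).
\]
Then $S$ is a homeomorphism that commutes with $U_y$, and
\[
u_{S\omega}(s)=u_\omega(s+1),\qquad u_{R\omega}(s)=a^{-1}u_\omega(s/b),\qquad RS=S^bR .
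\]
Each point of $X$ can be written uniquely as $S^jR\omega$ with $0\le j<b$. Setting $P(S^jR\omega)=\omega$ defines a continuous $b$-to-one map $P$, with
\[
P^{-n}\omega=\{S^jR^n\omega:0\le j<b^n\},\qquad v(S^jR^n\omega)=a^{-n}u_\omega(jb^{-n}).
\]
Hence, if $A_0$ is the maximum of $|u_\omega(s)-u_\omega(0)|$ over $\omega\in X$ and $s\in[0,1]$, then
\begin{equation}\label{height}
|v(P^n\omega)-a^nv(\omega)|\le A_0\qquad(n\ge0).
\end{equation}
Fix $h_0$ with $ah_0+A_0<h_0$, and let $V=\{|v|<h_0\}$. Then $P(\overline V)\subset V$. Put
\begin{equation}\label{Nn}
N_n(\omega)=\#(V\cap P^{-n}\omega)=\#\{0\le j<b^n:\ |u_\omega(jb^{-n})|<h_0a^n\}.
\end{equation}
This function is lower semicontinuous and vanishes off $V$. For $Z\subset X$, let $\kappa(Z)\in[0,1]$ be the infimum of those $\kappa\ge0$ for which $\sup_ZN_n=O(b^{\kappa n})$.

From now on, an \emph{invariant measure} is an $S$-invariant Radon measure on $X$. For such a measure $m$, set
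\[
m_n(E)=m(R^nE)=b^{-n}m(P^{-n}E).
\]
The measure $m_n$ is invariant, and it is ergodic if $m$ is. For Borel $F\ge0$,
\begin{equation}\label{unfold}
\int F\,dm=\int\sum_{\omega'\in P^{-n}\omega}F(\omega')\,dm_n(\omega).
\end{equation}
It follows that $m$ is flat if $m_n$ is, and that
\begin{equation}\label{count}
m_n(V)=\int N_L\,dm_{n+L}\qquad(n,L\ge0).
\end{equation}
We say that $m$ has \emph{rate} $\kappa\in(0,1)$ if $m_n(V)=O(b^{-\kappa n})$. By \eqref{height}, this is equivalent to $m\{|v|\le h\}=O(h^{(1-\kappa)/r})$. So Theorem \ref{rigid} says that every invariant measure of positive rate is flat.

\subsection{How nearby orbits separate}

Fix $\bphi$, write $\psi_q=\psi_{\bphi,q}$, and define continuous pseudometrics on $\Z_b$ by
\[
d_n(q,q')=\max_{-b^n\le s\le b^n}|\psi_q(s)-\psi_{q'}(s)|,\qquad n\ge0 .
\]
The next lemma says that $\psi_q-\psi_{q'}$ behaves like a polynomial of bounded degree for as long as it is small.

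\begin{lemma}\label{shear}
There are $\eps_0\in(0,1/2)$, integers $C_0,D\ge2$, and numbers $c_L\in(0,1)$ for $L\ge1$, all independent of $\bphi$ and $n$, such that the following hold.
\begin{enumerate}
\item[(a)] If $d_n(q,q')\le\eps_0$, then $q\equiv q'\bmod b^n$ and $d_{n+1}(q,q')\le C_0\,d_n(q,q')$.
\item[(b)] If $0<d_n(q,q')\le\eps_0$, then the set of $s\in[-b^n,b^n]$ with $|\psi_q(s)-\psi_{q'}(s)|\le c_L\,d_n(q,q')$ is covered by $D$ intervals of length $b^{n-L}$.
\item[(c)] If $0<\eps\le\eps_0$, then every set of $d_n$-diameter at most $\eps$ is covered by $C_0$ closed sets of $d_{n+1}$-diameter at most $\eps$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider the functions $G=\psi_{\bphi,q}-\psi_{\bphi,q'}$, where $\bphi$ is arbitrary and $q\not\equiv q'\bmod b$. They form a family $\mathcal G$ that is compact for locally uniform convergence in $\Sigma$. They vanish at $0$, so by (H) none is constant. By compactness there are $\eps_0\in(0,1/2)$, $c>0$ and an integer $d$ such that
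\begin{equation}\label{nondeg}
\max_{-1\le s\le1}|G(x+s)-G(x)|>\eps_0\quad\text{and}\quad \max_{1\le i\le d}|G^{(i)}(x)|\ge c
\end{equation}
for all $G\in\mathcal G$ and $x\in[0,1]$.

Take the functions $s\mapsto G(x+\rho s)-G(x)$, with $G\in\mathcal G$, $x\in[0,1]$ and $\rho\in(0,1]$, and divide each by its maximum modulus on $[-1,1]$. Let $\mathcal G^*$ be the closure of the resulting family. We claim that $\mathcal G^*$ is locally bounded in $\Sigma$, and hence compact. This is clear when $\rho$ is bounded below. For small $\rho$, \eqref{nondeg} shows that $G(x+\rho s)-G(x)$ is a polynomial of degree at most $d$ and of norm at least $c'\rho^d$, plus an error that is locally uniformly $O(\rho^{d+1})$. The claim follows.

No member of $\mathcal G^*$ vanishes identically. By Hurwitz's theorem there is $D$ such that each member has at most $D$ zeros in $[-1,1]$. If $g_i\to g$ in $\mathcal G^*$ and $\eta_i\to0$, then the sets $\{|g_i|\le\eta_i\}\cap[-1,1]$ eventually lie within $b^{-L}/2$ of the zeros of $g$ in $[-1,1]$. Hence there is $c_L\in(0,1)$ such that, for every $g\in\mathcal G^*$, the set $\{|g|\le c_L\}\cap[-1,1]$ is covered by $D$ intervals of length $b^{-L}$.

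Now let $q\ne q'$. Write $q=j+b^k\tilde q$ and $q'=j+b^k\tilde q'$, where $0\le j<b^k$ and $\tilde q\not\equiv\tilde q'\bmod b$. The terms of index $-1,\dots,-k$ cancel in $\psi_q-\psi_{q'}$. Reindexing the others gives
\[
\psi_q(s)-\psi_{q'}(s)=a^{-k}\big[G(x+b^{-k}s)-G(x)\big],\qquad x=jb^{-k},
\]
for some $G\in\mathcal G$. By \eqref{nondeg}, $d_k(q,q')>\eps_0$. So $d_n(q,q')\le\eps_0$ forces $n<k$, and then
\[
s\mapsto(\psi_q-\psi_{q'})(b^ns)/d_n(q,q')
\]
belongs to $\mathcal G^*$. This proves (a) and (b).

For (c), fix $q'$ in the given set. As $q$ ranges over the set, the functions $\eps^{-1}(\psi_q-\psi_{q'})(b^ns)$ lie in $\{tg:0\le t\le1,\ g\in\mathcal G^*\}$. This is a fixed compact subset of $C[-b,b]$, so it is covered by boundedly many sets of diameter at most 1. Pull these sets back and take closures.
\end{proof}

\subsection{Measures of nearly extremal rate}

\begin{prop}\label{core}
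Let $Z\subset X$ be closed, with $\kappa=\kappa(Z)>0$. There is $\delta\in(0,\kappa)$ such that every invariant measure of rate $\kappa-\delta$ carried by $Z_\infty=\bigcap_{n\ge0}P^{-n}Z$ is flat.
\end{prop}

\begin{proof}
The function
\[
\chi(t)=-t\log t-(1-t)\log(1-t)+t\log C_0
\]
is concave on $[0,1]$ and increasing on $[0,1/2]$. Choose $0<\delta<\kappa/26$ with $\chi(13\delta/\kappa)<\kappa/2$. Then fix $L$ so large that
\begin{equation}\label{chooseL}
\sup_ZN_L\le b^{(\kappa+\delta)L}\qquad\text{and}\qquad\log(4D)\le\kappa L/4 .
\end{equation}

\medskip\noindent\emph{Step 1: Reduction to ergodic measures.}
Consider the invariant measures carried by $Z_\infty$ that satisfy
\[
\sum_{n\ge0}b^{(\kappa-2\delta-1)n}\,m(P^{-n}V)\le1 .
\]
The sets $P^{-n}V$ are open and increase to $X$, so these measures form a vaguely compact convex set. It contains a positive multiple of each measure in the proposition, and its nonzero extreme points are ergodic. Flat measures form a closed convex set. By the Krein--Milman theorem, it is therefore enough to treat a nonzero ergodic $m$ of rate $\kappa-2\delta$ carried by $Z_\infty$.

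After replacing $m$ by a multiple of $m_n$ for a large $n$, we may assume that $\nu=m|_V$ is a probability measure. By ergodicity, $\bphi$ is almost everywhere constant. We consider only points with this value of $\bphi$, and we write them as $\omega=(q,v)$.

\medskip\noindent\emph{Step 2: At most scales, the returns to $V$ are spread out.}
For $\omega\in V$ put
\[
O_n(\omega)=P^{-n}(P^n\omega)\qquad\text{and}\qquad B_n(\omega)=O_n(\omega)\cap V .
\]
Thus $O_n(\omega)=\{S^j\omega:j\in J\}$, where $J\subset[-b^n,b^n]$ is a set of $b^n$ consecutive integers that depends only on $q\bmod b^n$. We call $B_n(\omega)$ an \emph{$n$-block}. By \eqref{unfold}, the conditional law of $\omega$ under $\nu$, given $P^n\omega$, is uniform on $B_n(\omega)$. The same formula gives $\int(\#B_n)^{-1}d\nu\le m_n(V)$. By Jensen's inequality,
\begin{equation}\label{en}
e_n:=\int\log\#B_n\,d\nu\ \ge\ (\kappa-2\delta)n-O(1).
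\end{equation}

Let $n\ge L$. The block $B_n(\omega)$ is a disjoint union of $(n-L)$-blocks. Their number is at most $N_L(P^n\omega)$, which is almost surely at most $b^{(\kappa+\delta)L}$. Consider the entropy of this partition for the uniform measure on $B_n(\omega)$. It is at most $(\kappa+\delta)L$, and its $\nu$-average is $e_n-e_{n-L}$.

Call $B_n(\omega)$ \emph{concentrated} if at least half of its points lie in $2D$ or fewer $(n-L)$-blocks. In that case \eqref{chooseL} shows that the entropy is at most
\[
\log2+\log(2D)+\tfrac12(\kappa+\delta)L\ \le\ (\kappa+\delta)L-\kappa L/4 .
\]
If $\pi_n$ is the probability that $B_n$ is concentrated, we get
\[
e_n-e_{n-L}\le(\kappa+\delta)L-\pi_n\kappa L/4 .
\]
Summing over $L\le n\le N$ and using \eqref{en} yields
\begin{equation}\label{pin}
\limsup_{N\to\infty}\frac1N\sum_{n=L}^N\pi_n\le\frac{12\delta}\kappa .
\end{equation}

\medskip\noindent\emph{Step 3: Forbidden height differences.}
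Suppose from now on that $m$ is not flat. Let $\Lambda$ be the closed subgroup of $\R$ consisting of those $y$ for which $(U_y)_*m$ is a multiple of $m$. The multiple must be 1, since otherwise $m\{|v|\le h\}$ would grow exponentially. So $\Lambda\neq\R$, and we can fix $\eps\in(0,\eps_0]$ with $\Lambda\cap[-2\eps,2\eps]=\{0\}$. Put
\[
\eta=\frac{c_L\,\eps}{2C_0},\qquad V^+=\{|v|<h_0+1\}.
\]

By Theorem \ref{Hopf} there is a compact set $Y$ of generic points with $m(V^+\setminus Y)\le\delta/(5\kappa)$. If $\omega$ and $U_y\omega$ are both generic, then $y\in\Lambda$, because $U_y$ commutes with $S$. By compactness of $Y$, there is therefore $n_1\ge L$ such that
\begin{equation}\label{forbid}
(q,v),(q',v')\in Y\ \text{ and }\ q\equiv q'\bmod b^{n_1}\quad\Longrightarrow\quad|v-v'|\notin[\eta,2\eps].
\end{equation}

Let $E$ be the set of $\omega\in V$ such that
\begin{equation}\label{maximal}
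\#\big(O_n(\omega)\cap(V^+\setminus Y)\big)\le\tfrac15\,\#B_n(\omega)\qquad\text{for all }n\ge0 .
\end{equation}
We have the maximal inequality $\nu(V\setminus E)\le5\,m(V^+\setminus Y)\le\delta/\kappa$. Indeed, in one fiber of $P^N$, the maximal sets $O_n$ with $n\le N$ that violate \eqref{maximal} are disjoint. Together they contain at most five times as many points of $V$ as the fiber has points of $V^+\setminus Y$. Now apply \eqref{unfold} and let $N\to\infty$.

Let $E_n$ be the set of $\omega\in E$ for which $B_n(\omega)$ is not concentrated. By \eqref{pin},
\begin{equation}\label{good}
\limsup_{N\to\infty}\frac1N\sum_{n=L}^N\nu(V\setminus E_n)\le\frac{13\delta}\kappa .
\end{equation}

\medskip\noindent\emph{Step 4: Shearing.}
Let $n\ge n_1$, and let $\omega=(q,v)$ and $\omega'=(q',v')$ lie in $E_n$. We claim that
\begin{equation}\label{nosplit}
|v-v'|\le\eta\ \text{ and }\ d_n(q,q')\le\eps\quad\Longrightarrow\quad d_{n+1}(q,q')\le\eps .
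\end{equation}
Suppose that this fails. By Lemma \ref{shear}(a), we have $c_L\,d_n(q,q')>2\eta$ and $q\equiv q'\bmod b^n$. So $O_n(\omega)$ and $O_n(\omega')$ are indexed by the same set $J$. For $j\in J$ put
\[
\Delta(j)=v(S^j\omega)-v(S^j\omega')=v-v'+\psi_q(j)-\psi_{q'}(j).
\]
Then $|\Delta(j)|\le2\eps<1$.

By symmetry we may assume that $\#B_n(\omega')\le\#B_n(\omega)$. Consider the indices $j\in J$ with $S^j\omega\in V$. For each of them, $S^j\omega'\in V^+$. By \eqref{maximal}, at most a fifth of them have $S^j\omega\notin Y$, and at most a fifth have $S^j\omega'\notin Y$. By Lemma \ref{shear}(b), those with $|\psi_q(j)-\psi_{q'}(j)|\le2\eta$ come from at most $2D$ of the $(n-L)$-blocks of $B_n(\omega)$, so they make up less than half.

Since $\frac15+\frac15+\frac12<1$, some index $j$ has none of these three properties. Then $S^j\omega$ and $S^j\omega'$ lie in $Y$, and $\eta\le|\Delta(j)|\le2\eps$. As $q+j\equiv q'+j\bmod b^{n_1}$, this contradicts \eqref{forbid} and proves \eqref{nosplit}.

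\medskip\noindent\emph{Step 5: Entropy.}
We construct finite Borel partitions $\mathcal Q_n$ of $V$, for $n\ge n_1$, whose cells have diameter at most $\eta$ in $v$ and $d_n$-diameter at most $\eps$ in $q$. The first one exists by compactness. To pass from $\mathcal Q_n$ to $\mathcal Q_{n+1}$, take a cell $Q$. Keep $Q\cap E_n$ whole, as \eqref{nosplit} permits, and cut $Q\setminus E_n$ into at most $C_0$ pieces by Lemma \ref{shear}(c). The entropies with respect to $\nu$ then satisfy
\[
\Ent(\mathcal Q_{n+1})\le\Ent(\mathcal Q_n)+\chi\big(\nu(V\setminus E_n)\big).
\]
By \eqref{good} and concavity,
\[
\limsup_{n\to\infty}\frac1n\Ent(\mathcal Q_n)\le\chi(13\delta/\kappa)<\frac\kappa2 .
\]
On the other hand, $q\bmod b^n$ is constant on each cell of $\mathcal Q_n$, by Lemma \ref{shear}(a), and it distinguishes the points of an $n$-block. Hence
\[
\Ent(\mathcal Q_n)\ge\Ent(q\bmod b^n)\ge\Ent(q\bmod b^n\mid P^n\omega)=e_n .
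\]
This contradicts \eqref{en}, since $\kappa-2\delta>\kappa/2$.
\end{proof}

\subsection{Measures of arbitrary positive rate}

Let $\alpha\in(0,1)$ and $\omega\in V$. We call $n$ an \emph{$\alpha$-record} of $\omega$ if
\[
b^{-\alpha n}N_n(\omega)\ge b^{-\alpha j}N_j(\omega)\qquad\text{for }0\le j\le n .
\]
In that case $N_n(\omega)\ge b^{\alpha n}$.

\begin{lemma}\label{records}
Let $Z$ be closed, with $P^{-1}Z\subset Z$ and $\kappa=\kappa(Z)>0$. Then $\kappa=1-r$. Moreover, let $\delta$ be as in Proposition \ref{core}, and let $\kappa-\delta\le\alpha<\kappa$. If $n_i\to\infty$ and $n_i$ is an $\alpha$-record of $\omega_i\in Z\cap V$, then $N_{n_i+1}(\omega_i)/N_{n_i}(\omega_i)\to b^{1-r}$.
\end{lemma}

\begin{proof}
Such sequences exist, because $\sup_Zb^{-\alpha n}N_n$ is unbounded in $n$ while $N_n\le b^n$. Let $m^i$ be the counting measure on $P^{-n_i}\omega_i$ divided by $N_{n_i}(\omega_i)$. For $j\le n_i$ it is carried by $P^{-j}Z$, and
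\[
m^i(P^{-j}V)=b^j\,\frac{N_{n_i-j}(\omega_i)}{N_{n_i}(\omega_i)}\le b^{(1-\alpha)j}.
\]
So the sequence is vaguely precompact. Let $m$ be any subsequential limit. Each $m^i$ is spread evenly over a segment of an $S$-orbit, and the mass of its atoms tends to $0$. Hence $m$ is invariant. It has rate $\alpha$ and is carried by $Z_\infty$, so it is flat by Proposition \ref{core}.

A flat measure is the product of a finite measure on $\Phi^\Z\times\Z_b$ with Lebesgue measure in $v$. Thus $m(\partial V)=0$, and so $m(V)=1$. By \eqref{Nn}, each $N_L$ is continuous $m$-almost everywhere, and
\[
\int N_L\,dm=(ab)^L=b^{(1-r)L}.
\]
This shows that $\kappa\ge1-r$. With $L=1$ it also gives the stated limit, since the ratio in question equals $\int N_1\,dm^i$. Finally, $m\{|v|\le h\}$ grows linearly and $m$ has rate $\alpha$, so $\alpha\le1-r$. Letting $\alpha\uparrow\kappa$ gives $\kappa\le1-r$.
\end{proof}

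\begin{proof}[Proof of Theorem \ref{rigid}]
Integrating \eqref{Nn} in $v$ shows that $\kappa(X)>0$, so $\kappa(X)=1-r$. Take $\delta$ from Proposition \ref{core} for the set $X$, and put $\alpha=1-r-\delta$. It suffices to show that an invariant measure $m$ of rate $\kappa\in(0,\alpha]$ in fact has rate $\alpha$.

By Lemma \ref{records} there is $n_0$ such that $N_{n+1}(\omega)\ge b^{\alpha+\delta/2}N_n(\omega)$ whenever $n\ge n_0$ is an $\alpha$-record of $\omega$. Then $n+1$ is again a record. Suppose that $N_n(\omega)>b^{n_0+\alpha n}$ for some $n$. An index $j\le n$ that maximizes $b^{-\alpha j}N_j(\omega)$ is a record, and $j>n_0$. So all indices from $n$ on are records, and $b^{-\alpha j}N_j(\omega)\to\infty$. Consequently
\[
Z:=\{\omega:\ N_n(\omega)\le b^{n_0+\alpha n}\text{ for all }n\}=\{\omega:\ \sup_nb^{-\alpha n}N_n(\omega)<\infty\}.
\]
The first description shows that $Z$ is closed. The second shows that $P^{-1}Z\subset Z$, because $N_n(\omega)\le N_{n+1}(P\omega)$. Since $\kappa(Z)\le\alpha<1-r$, Lemma \ref{records} forces $\kappa(Z)=0$.

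Choose $L$ such that $bN_{L-1}\le\frac12b^{\kappa L}$ on $Z$. Let $F$ be the closure of $\{N_L>\frac12b^{\kappa L}\}$, which is compact. If $\omega\in F$, then more than $\frac12b^{\kappa L}$ points of $P^{-L}\omega$ lie in $\overline V$. Since $P(\overline V)\subset V$, this gives $bN_{L-1}(\omega)>\frac12b^{\kappa L}$. So $F$ is disjoint from $Z$, and it is covered by finitely many of the open sets $\{N_n>b^{n_0+\alpha n}\}$.

It follows that every large $n$ is a record of every point of $F$. Thus $N_n\ge b^{\alpha n}$ on $F$, and \eqref{count} gives $m_n(F)\le b^{-\alpha n}m(V)$. Using \eqref{count} again, for large $n$ we have
\[
m_n(V)\le b^Lm_{n+L}(F)+\tfrac12b^{\kappa L}m_{n+L}(V)\le Cb^{-\alpha n}+\tfrac12b^{\kappa L}m_{n+L}(V).
\]
Iterating $j$ times and using $\kappa\le\alpha$, we obtain
\[
m_n(V)\le2Cb^{-\alpha n}+2^{-j}b^{\kappa jL}m_{n+jL}(V).
\]
The last term tends to $0$ as $j\to\infty$, because $m$ has rate $\kappa$. So $m$ has rate $\alpha$, and it is flat.
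\end{proof}

\section{Proof of the trace results}\label{sec:trace}

In this section $r<1/2$, the family $\Phi$ satisfies (H), and
\begin{equation}\label{driver}
\lambda(t)=\sum_{n\ge0}a^n\varphi_n(b^nt)+\sigma(t),\qquad\varphi_n\in\Phi,\quad t\in[0,T],
\end{equation}
where $\sigma$ is H\"older of order greater than $r$. Then $\lambda$ is H\"older of order $r$. We fix $p\in(2,1/r)$. Constants may depend on these data, but not on the times or points considered.

Choose $\varphi_n\in\Phi$ arbitrarily for $n<0$, and write $\bphi^n=(\varphi_{k+n})_{k\in\Z}$. If $j\in\Z$ and $\omega=(\bphi^n,j,v)$, then
\begin{equation}\label{zoom}
a^{-n}\big[\lambda((j+s)b^{-n})-\lambda(jb^{-n})\big]=u_\omega(s)-v+o(1)\qquad(n\to\infty),
\end{equation}
uniformly in $j$ and $s\in[0,2]$, as long as both times lie in $[0,T]$. Indeed, the series in \eqref{driver} produces exactly the terms of $u_\omega$ of index at least $-n$. The remaining terms sum to $O((ab)^{-n})$, and $\sigma$ contributes $o(1)$.

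\subsection{Occupation near a moving level}

A \emph{test measure} $\mu$ is the image of Lebesgue measure on an interval $I\subset[0,T]$ under $\lambda-x$, where $x:I\to\R$ satisfies $|x(t)-x(t')|\le2|t-t'|^{1/2}$. We write $M(\ell)=\mu[-\ell,\ell]$.

\begin{lemma}\label{flat}
Let $\mu_i$ be test measures, let $\ell_i\to0$, and let $A_i\ge c\,\ell_i^p$ with $c>0$. Suppose that $M_i(h\ell_i)\le Ch^pA_i$ for all $i$ and all $h\ge1$. Then the measures $\tilde\mu_i(E)=A_i^{-1}\mu_i(\ell_iE)$ are vaguely precompact, and each subsequential limit is a multiple of Lebesgue measure, possibly zero.
\end{lemma}

\begin{proof}
Precompactness is clear. Choose $n=n_i$ with $a^{n+1}<\ell_i\le a^n$. Along a further subsequence $a^n/\ell_i$ converges, so we may assume that $\ell_i=a^n$. Let $I$ and $x$ be the data that define $\mu_i$. For the integers $j$ with $[jb^{-n},(j+1)b^{-n}]\subset I$, set
\[
\omega_j=\big(\bphi^n,\ j,\ a^{-n}(\lambda-x)(jb^{-n})\big),\qquad m^i=\frac{b^{-n}}{A_i}\sum_j\delta_{\omega_j}.
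\]
The weight $b^{-n}/A_i$ tends to $0$ because $rp<1$. Since $a^{-n}b^{-n/2}\to0$, \eqref{zoom} gives
\begin{equation}\label{zoom2}
a^{-n}(\lambda-x)((j+s)b^{-n})=u_{\omega_j}(s)+o(1),
\end{equation}
uniformly in $j$ and $s\in[0,1]$. Hence, for large $i$ and all $h\ge1$,
\[
m^i\{|v|\le h\}\le A_i^{-1}M_i\big((h+A_0+1)a^n\big)\le C'h^p .
\]
Pass to a subsequence along which $m^i\to m$ vaguely. By \eqref{zoom2} with $s=1$, the points $S\omega_j$ and $\omega_{j+1}$ differ only in height, and by $o(1)$. As the first and last atoms have vanishing weight, $m$ is invariant. By Theorem \ref{rigid}, it is flat.

Let $F\in C_c(\R)$. The end pieces of $I$ contribute $O(b^{-n}/A_i)$ to $\int F\,d\tilde\mu_i$. So \eqref{zoom2} gives
\[
\int F\,d\tilde\mu_i=\int\!\!\int_0^1F(u_\omega(s))\,ds\,dm^i(\omega)+o(1)\ \longrightarrow\ \int\!\!\int_0^1F(u_\omega(s))\,ds\,dm(\omega).
\]
Integrating first in $v$, we see that the limit is a constant times $\int_\R F$.
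\end{proof}

\begin{lemma}\label{tail}
There is $C$ such that every test measure satisfies
\[
M(\ell')\le C(\ell')^p+C(\ell'/\ell)^{3/2}M(\ell)\qquad\text{for }0<\ell\le\ell' .
\]
\end{lemma}

\begin{proof}
Put $Q_n=a^{-np}M(a^n)$ for $n\in\Z$. Call $n$ a \emph{peak} if $Q_n\ge1$ and $Q_n\ge Q_j$ for all $j\le n$. Along any sequence of test measures with peaks $n\to\infty$, Lemma \ref{flat} applies with $\ell=a^n$ and $A=M(a^n)$. The limit gives mass 1 to $[-1,1]$, so $M(a^{n+1})/M(a^n)\to a$. Hence there is $n_0$, independent of the test measure, such that
\[
M(a^{n+1})\ge a^{3/2}M(a^n)\qquad\text{at every peak }n\ge n_0 .
\]
Since $p>3/2$, the index $n+1$ is then a peak too.

Let $C_1=\max(1,Ta^{-n_0p})$, so that $Q_j\le C_1$ for $j\le n_0$. If $Q_n>C_1$, an index $j\le n$ that maximizes $Q_j$ is a peak beyond $n_0$, and so all indices from $n$ on are peaks. Thus for each $n$, either $M(a^n)\le C_1a^{np}$, or $M(a^n)\le a^{-3(n'-n)/2}M(a^{n'})$ for all $n'\ge n$. The lemma follows by monotonicity of $M$.
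\end{proof}

\subsection{Estimates for the upward flow}

We use the notation of Section \ref{sec:back}. Let $J$ be an interval of upward time on which $\Theta$ increases by at most 1, and let $y$ be the value of $y_\tau$ at its left endpoint. Then $y\le y_\tau\le ey$ on $J$. By \eqref{slow}, the image of Lebesgue measure on $J$ under $-\re\zeta_\tau=\lambda(t-\tau)-x_\tau$ is a test measure. We denote it by $\mu_J$.

\begin{lemma}\label{decay}
There are $c,C>0$ such that $|w_\tau|\le Ce^{-c\Theta(\tau)}$ for all $z\in\HH$ and $0\le\tau\le t\le T$.
\end{lemma}

\begin{proof}
Suppose that $\Theta$ increases by exactly 1 on $J$, and let $\ell>0$. By \eqref{flow} and Lemma \ref{tail},
\begin{align*}
\frac12=\int_J\frac{d\tau}{|\zeta|^2}\le\int\frac{d\mu_J(v)}{v^2+y^2}
&\le\frac{M(y)}{y^2}+\sum_{j\ge0:\ 2^jy<\ell}\frac{M(2^{j+1}y)}{(2^jy)^2}+\frac{|J|}{\ell^2}\\
&\le C\,\frac{M(y)}{y^2}+C\ell^{p-2}+\frac{|J|}{\ell^2}.
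\end{align*}
Fix $\ell$ so that $C\ell^{p-2}\le1/4$. At the times in $J$ when $|\re\zeta|\le y$, we have $y_\tau^2|\zeta|^{-4}\ge(2ey)^{-2}$. Therefore
\[
1\le C\int_J\frac{y_\tau^2}{|\zeta|^4}\,d\tau+C|J| .
\]
Sum over the $\lfloor\Theta(\tau)\rfloor$ consecutive intervals of this kind in $[0,\tau]$. By \eqref{flow}, this gives $\Theta(\tau)-1\le C\log(1/|w_\tau|)+CT$.
\end{proof}

\begin{prop}\label{bloch}
Let $\beta(y)$ be the supremum of $y\,|f_{s,t}''(x+iy)/f_{s,t}'(x+iy)|$ over $x\in\R$ and $0\le s\le t\le T$. Then $\beta(y)\to0$ as $y\to0$.
\end{prop}

\begin{proof}
We first show that, uniformly over all upward flows and all intervals $J$ as above,
\begin{equation}\label{cancel}
\int_J\frac{y\,d\tau}{(\re\zeta_\tau+iy)^3}\longrightarrow0\qquad\text{as }y\to0 .
\end{equation}
Put $\tilde\mu(E)=y^{-2}\mu_J(yE)$. The integral in \eqref{cancel} equals $\int(i-v)^{-3}d\tilde\mu(v)$, and
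\[
\int\frac{d\tilde\mu(v)}{1+v^2}\le e^2\int_J\frac{d\tau}{|\zeta|^2}\le\frac{e^2}2 .
\]
So $\tilde\mu[-h,h]\le e^2h^2$ for $h\ge1$, and Lemma \ref{flat} applies with $\ell=y$ and $A=y^2$. The same bound shows that the region $|v|>h$ contributes $O(1/h)$ to our integral. Every subsequential limit of that integral is therefore a multiple of $\int_\R(i-v)^{-3}dv=0$. This proves \eqref{cancel}.

Now fix a large integer $N$ and consider \eqref{second}. By Lemma \ref{decay}, the times with $\Theta>N$ contribute at most $Ce^{-cN}$. Divide the other times into at most $N^3$ intervals $J$, on each of which $\Theta$ increases by at most $N^{-2}$. Let $w$ and $y$ be the values of $w_\tau$ and $y_\tau$ at the left endpoint of $J$. On $J$, each of the ratios $w_\tau/w$, $y_\tau/y$ and $\zeta_\tau/(\re\zeta_\tau+iy)$ is $1+O(N^{-2})$. Hence
\[
\frac{w_\tau y_\tau}{\zeta_\tau^3}=\frac{w\,y}{(\re\zeta_\tau+iy)^3}+O\big(N^{-2}\Theta'(\tau)\big).
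\]
The error terms integrate to $O(1/N)$ in total. Since $|w|\le1$ and $y\le e^Ny_0$, \eqref{cancel} shows that the integrals of the main terms tend to $0$ uniformly as $y_0\to0$. Thus $\limsup_{y_0\to0}\beta(y_0)\le C/N+Ce^{-cN}$. Let $N\to\infty$.
\end{proof}

\subsection{The curve and its hulls}

\begin{proof}[Proof of Theorems \ref{main} and \ref{dichotomy}]
We scale $W$ to have period 1 and check that $\lambda$ has the form \eqref{driver}. In Theorem \ref{dichotomy} take $\Phi=\{\varphi\}$. If $W$ is not Lipschitz, then (H) holds by Theorem \ref{RSthm}. In Theorem \ref{main} take
\[
\Phi=\{k\cos(2\pi t+\theta):\ C^{-1}\le|k|\le C,\ \theta\in\R\}
\]
with $C$ large. Then $\psi_q'-\psi_{q'}'$ is an absolutely convergent trigonometric series with distinct frequencies $\pm2\pi b^n$, $n<0$. The coefficient of $e^{2\pi is/b}$ is a nonzero multiple of $e^{2\pi iq/b}-e^{2\pi iq'/b}$. It can be recovered by averaging over long intervals, so (H) holds here too.

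\medskip\noindent\emph{Part (iii).}
The limit is Proposition \ref{bloch}. Choose $y_1$ with $\beta\le1/4$ on $(0,y_1]$. When $\im z\ge y_1$, the modulus of \eqref{second} is at most $4(t-s)/y_1^2$. So Theorem \ref{BPthm} applies to $f_{s,t}$ whenever $t-s\le y_1^2/16$. Every $f_{s,t}$ is a composition of boundedly many such maps, and hence it extends to a quasiconformal homeomorphism of $\mathbb C$.

\medskip\noindent\emph{Part (i).}
Let $\eps\in(0,1)$. By \eqref{flow}, $|\log f_t'(x+iy)|\le2T/y^2$. Integrating the bound of Proposition \ref{bloch} along vertical lines then gives
\begin{equation}\label{deriv}
C^{-1}y^\eps\le|f_t'(x+iy)|\le Cy^{-\eps}\qquad(0<y\le1),
\end{equation}
while $|f_t'|\le C$ for $y\ge1$. Therefore $|f_t(z)-f_t(z')|\le C|z-z'|^{1-\eps}$ for $z,z'\in\overline\HH$ at bounded distance, uniformly in $t$.

For $s<t$, put $y=\sqrt{t-s}$ and $z'=z+iy$. The upward flow from $z'$ has speed at most $2/y$, so $|f_{s,t}(z')-z'|\le2y$. Since $f_t=f_s\circ f_{s,t}$,
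\begin{equation}\label{time}
|f_t(z)-f_s(z)|\le|f_t(z)-f_t(z')|+|f_s(f_{s,t}(z'))-f_s(z)|\le C(t-s)^{(1-\eps)/2}.
\end{equation}
Thus $f_t(z)$ is jointly continuous on $[0,T]\times\overline\HH$, and the curve $\gamma(t)=f_t(\lambda(t))$ is H\"older of order $r(1-\eps)$.

If $0<T_z\le t$, then letting $s\uparrow T_z$ in $z=f_s(g_s(z))$ gives $z=\gamma(T_z)$. As also $\lambda(0)=\gamma(0)$, we have $K_t\subset\gamma[0,t]$. Conversely, suppose that $\gamma(s)\notin K_s$. Then $g_s$ is continuous at $\gamma(s)$, and
\[
g_s(\gamma(s))=\lim_{y\to0}g_s\big(f_s(\lambda(s)+iy)\big)=\lambda(s),
\]
which is impossible. So $K_t=\gamma[0,t]$, and $\gamma$ is a trace.

Let $s<t$. Since $f_{s,t}$ extends to a homeomorphism of $\mathbb C$, the domain $f_{s,t}(\HH)$ is the interior of its closure. It is a proper subset of $\HH$, so it omits an open disc in $\HH$. The image of that disc under $f_s$ is an open subset of $K_t\setminus K_s\subset\gamma[s,t]$.

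\medskip\noindent\emph{Part (ii).}
The upper bound was just proved. For the lower bound, we first observe that
\begin{equation}\label{blow}
F(z):=\frac{f_t(x+\rho z)-f_t(x)}{\rho\,f_t'(x+i\rho)}\longrightarrow z\qquad(\rho\downarrow0),
\end{equation}
uniformly in $t$, in $x\in\R$, and in $z$ from a bounded subset of $\overline\HH$. Indeed, $F(0)=0$, $F'(i)=1$ and $|F''(z)/F'(z)|\le\beta(\rho\im z)/\im z$. So $F'\to1$ locally uniformly in $\HH$, and $|F'(z)|\le C(\im z)^{-1/2}$ on bounded sets once $\rho$ is small. This gives \eqref{blow}. Taking $z=1$ and using \eqref{deriv}, we get
\begin{equation}\label{lower}
|f_t(x+\rho)-f_t(x)|\ge c\,\rho^{1+\eps}\qquad\text{for small }\rho>0 .
\end{equation}

No $u_\omega$ is constant on $[0,2]$, because $u_\omega(s+1)-u_\omega(s)$ differs by a constant from $\psi_{q+1}(s)-\psi_q(s)$, which is analytic and nonconstant. By compactness, the oscillation of $u_\omega$ on $[0,2]$ is bounded below. By \eqref{zoom}, every short interval $[s,t]$ therefore contains times $t_1,t_2$ with $\lambda(t_2)-\lambda(t_1)\ge c(t-s)^r$. Apply \eqref{lower} to $f_s$ and use \eqref{time}:
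\[
|\gamma(t_2)-\gamma(t_1)|\ge c(t-s)^{r(1+\eps)}-C(t-s)^{(1-\eps)/2}.
\]
For small $\eps$ the first term dominates, since $r<1/2$. This proves the lower bound for short intervals, and hence for all intervals.

\medskip\noindent\emph{Part (iv).}
We treat $z_0=\min(K_t\cap\R)$, the other end being symmetric. The map $g_t$ takes $(-\infty,z_0)$ increasingly onto a ray $(-\infty,x)$, and $f_t(x)=z_0$. Since $f_t(x-\rho)-z_0$ is real and negative, \eqref{blow} at $z=-1$ shows that $f_t'(x+i\rho)/|f_t'(x+i\rho)|\to1$. So, with $\ell(\rho)=\rho\,|f_t'(x+i\rho)|$,
\[
\frac{f_t(x+\rho z)-z_0}{\ell(\rho)}\longrightarrow z
\]
locally uniformly in $\HH$. Given $\eta>0$, Rouch\'e's theorem shows that for all small $\rho$ the domain $\HH\setminus K_t$ contains the arc $\{z_0+\ell(\rho)e^{i\theta}:\eta\le\theta\le\pi-\eta\}$. The function $\ell$ is positive and continuous, and it tends to $0$ by \eqref{deriv}. So it takes all small positive values. Thus, near $z_0$, the hull avoids the cone $\eta\le\arg(z-z_0)\le\pi-\eta$.
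\end{proof}

\section{Discussion and examples}\label{sec:disc}

The hull simulated in \cite[Figure 2]{L19} is driven by $4\sum3^{-n/3}\cos(3^nt)$. By Theorem \ref{main}, every one of its points lies on the trace. The white spots in that picture are thus artifacts of the approximation, as Lind expected.

The freedom to choose $\sigma$ gives a deterministic form of regularization by noise. Let $\sigma$ be any H\"older continuous driving function, for example the H\"older-$1/2$ function of \cite{MR} whose hulls spiral and have no trace. If $0<r<1/2$ and $r$ is smaller than the H\"older order of $\sigma$, then $\sigma(t)+k\sum2^{-rn}\cos(2^nt)$ has a trace for every $k\neq0$, however small.

The range of $r$ in Theorem \ref{main} is sharp. For $r>1/2$, and for $r=1/2$ with small $k$, the Weierstrass function has H\"older-$1/2$ norm less than 4 on short intervals. It then generates a simple curve \cite{L05,LRob}.

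The exponent in Theorem \ref{rigid} is sharp as well. Take $\Phi=\{-\cos2\pi t\}$ and $\omega=(\bphi,0,0)$. The even function
\[
u_\omega(s)=\sum_{n\in\Z}a^n(1-\cos2\pi b^ns)
\]
is positive for $s\ne0$ and satisfies $u_\omega(bs)=b^ru_\omega(s)$, so it is comparable to $|s|^r$. Counting measure on the $S$-orbit of $\omega$ is therefore an invariant Radon measure for which the mass of $\{|v|\le h\}$ is comparable to $h^{1/r}$. It is not flat.

Two cases of the Weierstrass family are not settled here. The first is $r=1/2$ with large $k$, where the exponent 2 of the Loewner flow coincides with that of the last example. The second is non-integer $b$. Lemma \ref{shear} uses the exact cancellation of the high frequencies in $\psi_q-\psi_{q'}$, and we do not have a substitute for it for general real $b$.

\end{document}
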